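\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\bR}{\mathbf R}

\begin{document}

\title{Stability of Optimal Filter Higher-Order Derivatives\\ without Strong Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract.}
Tadi\'c and Doucet proved that the higher-order parameter derivatives of the optimal filter are exponentially stable and geometrically ergodic when the model is strongly mixing and its scores are bounded in the state. We replace both hypotheses by weighted conditions, which contain them as a special case and hold for untruncated non-linear Gaussian and stochastic volatility models. We prove a forgetting bound for every observation sequence. For stationary ergodic data, a logarithmic moment then gives exponential forgetting, at a rate independent of the order of differentiation. We also obtain geometric ergodicity, differentiability of the log-likelihood rate, and asymptotic normality of maximum likelihood estimates, all under misspecification. For strongly mixing models, the order of the score moment required for $p$ derivatives of the log-likelihood rate drops from $2p(p+1)$ to $p$, which is optimal.

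{\bf Keywords.} Optimal Filter, Filter Derivatives, Non-Compact State Space, Exponential Forgetting, Geometric Ergodicity, Log-Likelihood.

{\bf AMS Subject Classification.} Primary 60G35; Secondary 62M20, 93E11.
\end{quote}

\section{Introduction}

In a state-space model, a Markov chain is seen only through noisy observations. The optimal filter is the conditional law of the current state given the observations made so far. When the model has an unknown parameter, the gradient and the Hessian of the log-likelihood are computed from the parameter derivatives of the filter. The long-time behavior of these derivatives therefore governs both batch and recursive maximum likelihood estimation \cite{DMR}, \cite{TDrml}.

Tadi\'c and Doucet \cite{TD} established existence, exponential forgetting and geometric ergodicity for filter derivatives of any order. They assume that the transition laws from all states are uniformly comparable (strong mixing) and that the scores are bounded in the state. Both assumptions fail for a Gaussian autoregression, so their examples are truncated to a compact set. For the filter itself, strong mixing has been removed in \cite{KV}, \cite{DFMP}, \cite{DGLM}, \cite{Wh}, \cite{GW}, but those stability theorems do not cover derivatives.

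Here we remove both assumptions for derivatives of every order, and we lower the moment requirements on the data. The proofs rest on two estimates. The first says that the size of a state under the smoothing distribution is controlled by nearby observations, with geometrically decaying weights. In particular, an outlier of size $M$ disturbs only $O(\log M)$ time steps. The second writes the difference of two filters as an integral of a product of $2\times2$ determinants. Differentiating $p$ times affects at most $p$ factors, so the contraction survives.

Section \ref{s:main} contains the stability theorems and compares them with earlier work. Section \ref{s:lik} deals with the log-likelihood, and Section \ref{s:ex} with examples. The proofs occupy Sections \ref{s:pf} -- \ref{s:pex}.

\section{Main Results}\label{s:main}

\subsection{State-Space Models and Optimal Filter}

Let $\X$, $\Y$ be Borel subsets of Euclidean spaces. Unless stated otherwise, the data are generated as follows: $\{X_n\}_{n\ge0}$ is a Markov chain on $\X$ with kernel $P$ and, given this chain, the $Y_n$ are independent with laws $Q(X_n,\cdot)$. We write $E_x$ for expectation given $X_0=x$, and $\lambda(f)$ or $\lambda f$ for $\int f\,d\lambda$. All functions are assumed jointly measurable.

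The filter is computed from a parametric family, which need not contain the true model. Let $\Theta\subset\mathbb R^d$ be open. Let $p_\theta(x'|x)$ and $q_\theta(y|x)$ be transition and observation densities with respect to $\sigma$-finite measures $\mu$ and $\nu$. Put
\[
r_\theta(y,x'|x)=q_\theta(y|x')p_\theta(x'|x),\qquad R_{\theta,y}(x,dx')=r_\theta(y,x'|x)\mu(dx').
\]
For a sequence $\boldsymbol y=\{y_n\}_{n\ge1}$, let $R^{m:n}_{\theta,\boldsymbol y}=R_{\theta,y_{m+1}}\cdots R_{\theta,y_n}$, which is the identity if $m=n$. The filter started from the law $\lambda$ at time $m$ is
\[
P^{m:n}_{\theta,\boldsymbol y}(\lambda)=\lambda R^{m:n}_{\theta,\boldsymbol y}\big/\lambda R^{m:n}_{\theta,\boldsymbol y}1 .
\]

\subsection{Optimal Filter Higher-Order Derivatives}

Fix an integer $p\ge1$ and assume that $r_\theta(y,x'|x)$ is $p$-times differentiable in $\theta$. Multi-indices $\alpha,\beta\in\mathbb N_0^d$ always have length at most $p$. Let $R^\alpha_{\theta,y}$ be the kernel with density $\partial^\alpha_\theta r_\theta(y,x'|x)$. For a vector $\Lambda=\{\lambda_\alpha\}$ of signed measures in which $\lambda_0$ is a probability, the recursion of \cite{TD} is
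\begin{equation}\label{rec}
G^\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta\frac{\lambda_\beta R^{\alpha-\beta}_{\theta,y}}{\lambda_0R_{\theta,y}1},
\qquad
F^\alpha_{\theta,y}(\Lambda)=G^\alpha-\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom\alpha\beta F^\beta_{\theta,y}(\Lambda)\,G^{\alpha-\beta}(\X).
\end{equation}
Let $F_{\theta,y}=\{F^\alpha_{\theta,y}\}$ and $F^{m:n}_{\theta,\boldsymbol y}=F_{\theta,y_n}\circ\dots\circ F_{\theta,y_{m+1}}$, with components $F^{\alpha,m:n}_{\theta,\boldsymbol y}$. The vector whose component $0$ is $\lambda$ and whose other components vanish is denoted by $\cE_\lambda$.

\subsection{Existence and Stability Results}

\begin{assumption}\label{a1}
There exist numbers $\gamma\in[0,1)$, $\kappa\ge1$ and finite functions $W(x)\ge0$, $\varphi(y)\ge1$, $g_{\theta,y}(x)\ge0$ such that, for all $\theta,y,x$ and $\mu$-almost all $x'$,
\begin{gather}
e^{-\varphi(y)-\kappa W(x)-\kappa W(x')}g_{\theta,y}(x')\le r_\theta(y,x'|x)\le e^{\varphi(y)+\gamma W(x)-W(x')}g_{\theta,y}(x'),\label{mix}\\
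0<\mu(g_{\theta,y})\le e^{\varphi(y)}\mu(e^{-2\kappa W}g_{\theta,y})<\infty.\label{tight}
\end{gather}
\end{assumption}

\begin{assumption}\label{a2}
There exist numbers $a,c_0\ge1$ and a finite function $\psi(y)\ge\varphi^a(y)$ such that, for all $\theta,y,x,x',\alpha$,
\[
|\partial_\theta^\alpha r_\theta(y,x'|x)|\le\big(\psi(y)+c_0W^a(x)+c_0W^a(x')\big)^{|\alpha|}r_\theta(y,x'|x).
\]
\end{assumption}

In the Gaussian examples, $W(x)$ is a small multiple of $|x|^2$. The hypotheses of \cite{TD} correspond to $W=0$. Indeed, \cite[Assumption 2.1]{TD} reads $\varepsilon\mu_\theta(\cdot|y)\le R_{\theta,y}(x,\cdot)\le\varepsilon^{-1}\mu_\theta(\cdot|y)$. It gives Assumption \ref{a1} with $W=0$, $\varphi=1+2\log(1/\varepsilon)$ and $g_{\theta,y}=r_\theta(y,\cdot|x_*)$ for any fixed $x_*$. Assumption \ref{a2} is then \cite[Assumption 2.2]{TD}, with $\psi$ multiplied by a constant. We call this the \emph{strongly mixing case}.

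Fix $b\ge0$ and define
\[
V=e^{(1+\gamma)W/2},\qquad w_b=(1+W^a)^b,\qquad \|\lambda\|_V=|\lambda|(V),\qquad\|\lambda\|_b=|\lambda|(w_b).
\]
The norm of a vector is the largest norm of a component. Let $\mathcal P_V$ be the set of probabilities with $\lambda(V)<\infty$, and put $\ell(\lambda)=1+\log\lambda(V)$. Let $\mathcal L_V$ be the set of vectors with $\lambda_0\in\mathcal P_V$ and $\|\Lambda\|_V<\infty$. Since $\gamma<(1+\gamma)/2<1$, the function $(|R^\alpha_{\theta,y}|V)/V$ is bounded for fixed $\theta,y$. Also $R_{\theta,y}1>0$. Thus $F_{\theta,y}$ maps $\mathcal L_V$ into itself.

Put $\rho=8\kappa/(8\kappa+1-\gamma)$. The observations enter our bounds through
\[
\varphi_k^{m:n}=\sum_{j=m+1}^n\rho^{|k-j|}\varphi(y_j),\qquad
N_L^{m:n}=\#\{k\in(m,n]:\varphi^{m:n}_k\le L\},\qquad
S^{m:n}=\sum_{k=m+1}^n\psi(y_k).
\]
Thus $N_L^{m:n}$ counts the times which are not close to an outlier.

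\begin{theorem}[Higher-Order Differentiability]\label{t1}
Let Assumptions \ref{a1} and \ref{a2} hold. For all $\lambda\in\mathcal P_V$, $|f|\le w_b$, $n>m\ge0$ and $\boldsymbol y$, the function $\theta\mapsto P^{m:n}_{\theta,\boldsymbol y}(\lambda)f$ is $p$-times differentiable, and its derivative of order $\alpha$ is $F^{\alpha,m:n}_{\theta,\boldsymbol y}(\cE_\lambda)f$.
\end{theorem}

\begin{theorem}[Forgetting]\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold.

(i) For each $L\ge1$ there exist $\tau\in(0,1)$, depending only on $\gamma,\kappa,L$, and $K\ge1$, depending also on $a,b,c_0,p$, such that
\begin{align}
\|F^{\alpha,m:n}_{\theta,\boldsymbol y}(\cE_\lambda)-F^{\alpha,m':n}_{\theta,\boldsymbol y}(\cE_{\lambda'})\|_b
&\le K\big(\ell(\lambda)\ell(\lambda')\big)^K\tau^{N_L^{m:n}}(S^{m:n})^{|\alpha|+b},\label{f1}\\
\|F^{\alpha,m:n}_{\theta,\boldsymbol y}(\cE_\lambda)\|_b
&\le K\ell(\lambda)^K\sum_{j=m}^{n-1}\tau^{N_L^{j:n}}(S^{j:n})^{|\alpha|+b},\label{f2}\\
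\|F^{m:n}_{\theta,\boldsymbol y}(\Lambda)-F^{m:n}_{\theta,\boldsymbol y}(\Lambda')\|_b
&\le \Upsilon^K\tau^{N_L^{m:n}}\|\Lambda-\Lambda'\|_V\big(S^{m:n}+\|\Lambda\|_V+\|\Lambda'\|_V\big)^p(S^{m:n})^b\label{f3}
\end{align}
for all $\theta$, $\boldsymbol y$, $\alpha$, $n>m\ge0$, $m'\in\{m,m+1\}$, $\lambda,\lambda'\in\mathcal P_V$ and $\Lambda,\Lambda'\in\mathcal L_V$. Here $\Upsilon=\exp(\varphi_{m+1}^{m:n})\lambda_0(V)\lambda_0'(V)$.

(ii) Let $\boldsymbol Y=\{Y_n\}_{n\ge1}$ be any stationary ergodic process with $E\log\psi(Y_1)<\infty$. There exists $c>0$, depending only on $\gamma$, $\kappa$ and the law of $\varphi(Y_1)$, such that almost surely
\[
\limsup_{n\to\infty}\frac1n\log\sup_{\theta\in\Theta}\|F^{0:n}_{\theta,\boldsymbol Y}(\Lambda)-F^{0:n}_{\theta,\boldsymbol Y}(\Lambda')\|_b\le-c
\quad\text{for all }\Lambda,\Lambda'\in\mathcal L_V.
\]
\end{theorem}

The proofs are in Sections \ref{s:plik} and \ref{s:pf}, respectively. If $\varphi$ is bounded and $L$ is large, then $N_L^{m:n}=n-m$. In the strongly mixing case $\Upsilon$ is bounded as well, so (\ref{f3}) implies the forgetting inequality of \cite[Theorem 2.2]{TD}. If $\psi$ is also bounded, (\ref{f2}) is uniform in time, whereas the norm bound of that theorem grows like $(n-m)^p$.

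For ergodicity, we consider a real function $\Phi_\theta(x,y,\Lambda)$ on $\Theta\times\X\times\Y\times\mathcal L_V$ and add three assumptions.

\begin{assumption}\label{a3}
There exist a finite function $U\ge1$, a probability $\pi$ with $\pi(U)<\infty$, and numbers $K_0\ge1$, $\delta_0\in(0,1)$ such that $|P^nf(x)-\pi(f)|\le K_0\delta_0^nU(x)$ for all $|f|\le U$, $x\in\X$, $n\ge0$.
\end{assumption}

\begin{assumption}\label{a4}
There exist $q\ge0$ and a function $\chi(x,y)\ge1$ such that, for all arguments,
\[
|\Phi_\theta(x,y,\Lambda)|\le\chi(x,y)\|\Lambda\|_b^q,\qquad
|\Phi_\theta(x,y,\Lambda)-\Phi_\theta(x,y,\Lambda')|\le\chi(x,y)\|\Lambda-\Lambda'\|_b(\|\Lambda\|_b+\|\Lambda'\|_b)^q .
\]
\end{assumption}

\begin{assumption}\label{a5}
There exist $r>(p+b)q$, $u\in[0,1)$ and $L_0\ge1$ such that, for all $x$,
\begin{equation}\label{mom}
\int\chi(x,y)Q(x,dy)\le L_0U^u(x),\qquad\int\chi(x,y)\psi^r(y)Q(x,dy)\le L_0U^{1-u}(x).
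\end{equation}
\end{assumption}

These assumptions do not make $\Upsilon^K$ integrable, so we restrict the initial condition. We call $\Lambda\in\mathcal L_V$ \emph{admissible} if $\varphi$ is bounded, or if $|\lambda_\beta|\le c(1+W^a)^{|\beta|}\lambda_0$ for some $c$ and all $\beta$. Every $\cE_\lambda$ with $\lambda\in\mathcal P_V$ is admissible.

\begin{theorem}[Ergodicity]\label{t3}
Let Assumptions \ref{a1} -- \ref{a5} hold. There exist $\varrho\in(0,1)$, a function $\phi_\theta$ on $\Theta$ and, for each admissible $\Lambda$, a number $L_\Lambda$ such that
\[
\big|E_x\Phi_\theta\big(X_n,Y_n,F^{0:n}_{\theta,\boldsymbol Y}(\Lambda)\big)-\phi_\theta\big|\le L_\Lambda\varrho^nU(x)
\]
for all $\theta$, $x$ and $n\ge1$. In the strongly mixing case, $L_\Lambda$ can be taken proportional to $\|\Lambda\|_0^{p(q+1)}$.
\end{theorem}

The proof is in Section \ref{s:perg}. For this Markov chain, \cite[Theorem 2.3]{TD} covers the strongly mixing case with $U=1$, $b=0$ and $r=p(p+q+1)$. In that case Theorem \ref{t3} needs only $r>pq$.

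Under strong mixing, first-order derivatives were studied in \cite{TD05} and \cite{DDS}. Without it, the closest results are those of Douc, Fort, Moulines and Priouret \cite{DFMP} and of Gerber and Whiteley \cite{GW}, which treat $\alpha=0$. Their local Doeblin and drift conditions need no global lower bound such as the one in (\ref{mix}), so our theorems do not contain theirs. On the other hand, we ask less of the data, even for $\alpha=0$. With a Gaussian autoregression observed in Gaussian noise, their almost sure results require a second moment of the observations, and the geometric rate in mean in \cite{DFMP} is derived from exponential moments. Here a logarithmic moment and an arbitrarily small polynomial moment suffice, respectively (see Theorem \ref{t2} and Lemma \ref{l:data}). For recent work on perturbations of filters, see \cite{DG}.

Assumption \ref{a1} is a one-step condition and does not cover degenerate state noise. We make no attempt to optimize $\tau$. In the strongly mixing case, the proof in \cite{TD} gives a better numerical value.

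\section{Analytical Properties of Log-Likelihood Rate}\label{s:lik}

For $\lambda\in\mathcal P_V$, the log-likelihood and its normalized mean are
\[
\hat l_n(\theta,\lambda)=\log\lambda R^{0:n}_{\theta,\boldsymbol Y}1,\qquad l_n(\theta,\lambda)=n^{-1}E\,\hat l_n(\theta,\lambda).
\]

\begin{assumption}\label{a6}
One of the following holds.

(a) Assumption \ref{a3} is satisfied and $EU(X_0)<\infty$. For some $r>p$ (or for $r=p$ if $\varphi$ is bounded) and some finite $L_0$, $L_\theta$, we have for all $x,\theta$
\[
\int\psi^r(y)Q(x,dy)\le L_0U(x),\qquad\int|\log\mu(g_{\theta,y})|Q(x,dy)\le L_\theta U(x).
\]

(b) The function $\varphi$ is bounded, and $\boldsymbol Y$ is any stationary process with $E\psi^p(Y_1)<\infty$ and $E|\log\mu(g_{\theta,Y_1})|<\infty$ for all $\theta$.
\end{assumption}

\begin{theorem}\label{t4}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a6} hold. Then $l(\theta)=\lim_nl_n(\theta,\lambda)$ exists, does not depend on $\lambda\in\mathcal P_V$, and is $p$-times differentiable. Moreover, $\sup_\theta|\partial^\alpha_\theta l_n(\theta,\lambda)-\partial^\alpha_\theta l(\theta)|=O(1/n)$ for $1\le|\alpha|\le p$.
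\end{theorem}

\begin{theorem}\label{t5}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a6}(a) hold with $p=2$, $r>2$ and $X_0\sim\pi$. Let $r_\theta$ be twice continuously differentiable in $\theta$, and let $\lambda\in\mathcal P_V$. Suppose that $\nabla l(\theta_*)=0$ and that $\mathcal I=-\nabla^2l(\theta_*)$ is positive definite. Then there is a closed ball centered at $\theta_*$ on which, almost surely for all large $n$, $\hat l_n(\cdot,\lambda)$ has a unique maximizer $\hat\theta_n$. Moreover, $\hat\theta_n\to\theta_*$ almost surely, and
\[
\sqrt n(\hat\theta_n-\theta_*)\Rightarrow\mathcal N(0,\mathcal I^{-1}\mathcal J\mathcal I^{-1}),\qquad\mathcal J=\lim_nn^{-1}\mathrm{Cov}\big(\nabla\hat l_n(\theta_*,\lambda)\big).
\]
\end{theorem}

\begin{proposition}\label{p:sharp}
For each $p\ge1$ there is a strongly mixing model with i.i.d.\ data and bounded $\log\mu(g_{\theta,y})$ such that $E\psi^s(Y_1)<\infty$ for all $s<p$, but $l$ is nowhere $p$-times differentiable.
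\end{proposition}

These results are proved in Section \ref{s:plik}. The differentiability of $l$ is obtained in \cite[Theorem 3.1]{TD} under strong mixing, for uniformly ergodic data, and with a moment of $\psi$ of order $2p(p+1)$. Analyticity of $l$, which we do not claim, is proved in \cite{TDan} under strong mixing and further bounds.

The classical asymptotic normality theorems concern finite \cite{BRR} or strongly mixing \cite{DMR} models. For misspecified non-compact models, Douc and Moulines \cite{DM} prove consistency. A global maximizer which converges to $\theta_*$ eventually equals $\hat\theta_n$, so Theorem \ref{t5} gives its limit law. Fuh, Kao and Pang \cite{FKP} study log-likelihood derivatives on general spaces. Their condition C5 requires $q_\theta(y|x)/q_\theta(y|x')$ to be bounded in $x,x'$, which fails for stochastic volatility and for linear Gaussian observations. Approximate maximum likelihood estimates are studied in \cite{HLY}.

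\section{Examples}\label{s:ex}

We first take the model of \cite[Section 4]{TD} without truncation. Thus $\X=\mathbb R^{d_x}$, $\Y=\mathbb R^{d_y}$, $\mu$ and $\nu$ are Lebesgue measures, and
\begin{equation}\label{model}
X_{n+1}=A_\theta(X_n)+B_\theta(X_n)\xi_n,\qquad Y_n=C_\theta(X_n)+D_\theta(X_n)\zeta_n,
\end{equation}
where $\{\xi_n\}$, $\{\zeta_n\}$ are independent i.i.d.\ sequences. The bounds below are uniform in $\theta$ and $x$.

\begin{assumption}\label{e1}
The laws of $\xi_n$ and $\zeta_n$ are finite mixtures of non-degenerate Gaussian laws. The coefficients are $p$-times continuously differentiable in $\theta$. The functions $A_\theta,C_\theta$ and their $\theta$-derivatives are $O(1+|x|)$. The square matrices $B_\theta,D_\theta$, their inverses and their $\theta$-derivatives are bounded.
\end{assumption}

\begin{assumption}\label{e2}
For some $c>0$, either (a) $|A_\theta(x)|\le\gamma_0|x|+c$ with $\gamma_0\in(0,1)$, or (b) $|C_\theta(x)|\ge|x|/c-c$.
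\end{assumption}

\begin{corollary}\label{c1}
Let Assumptions \ref{e1} and \ref{e2} hold.

(i) Assumptions \ref{a1} and \ref{a2} hold with $a=1$, with $W(x)$ any sufficiently small positive multiple of $|x|^2$, and with $\varphi(y)$, $\psi(y)$, $|\log\mu(g_{\theta,y})|$ all $O(1+|y|^2)$. Hence Theorems \ref{t1} and \ref{t2}(i) apply, and Theorem \ref{t2}(ii) applies whenever $E\log(1+|Y_1|)<\infty$.

(ii) Suppose that the data come from any model of the form (\ref{model}) satisfying Assumptions \ref{e1} and \ref{e2}(a), and that $X_0$ has all moments, as it does under the invariant law. Then Assumptions \ref{a3} and \ref{a6}(a) hold with $r$ arbitrarily large, and so does Assumption \ref{a5} for any $\chi$ of polynomial growth.
\end{corollary}

The second example is the stochastic volatility model
\begin{equation}\label{sv}
X_{n+1}=\theta_1+\theta_2X_n+\theta_3\xi_n,\qquad Y_n=e^{X_n/2}\zeta_n,
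\end{equation}
with standard Gaussian noises and $\Theta$ relatively compact in $\mathbb R\times(-1,1)\times(0,\infty)$.

\begin{corollary}\label{c2}
For model (\ref{sv}) and every $p$, Corollary \ref{c1}(i) holds with $O(1+|y|^2)$ improved to $O(1+\log^2(1+y^2))$. The conclusions of Corollary \ref{c1}(ii) hold if the data come from a stationary model of the form (\ref{sv}). In particular, $l$ is then infinitely differentiable.
\end{corollary}

Both corollaries are proved in Section \ref{s:pex}.

\section{Proof of Theorem \ref{t2}}\label{s:pf}

Assumptions \ref{a1} and \ref{a2} are in force in Sections \ref{s:pf} -- \ref{s:plik}. We fix $\theta$, $\boldsymbol y$ and drop them from the notation. We write $r_k(x,x')=r_\theta(y_k,x'|x)$, $g_k=g_{\theta,y_k}$ and $\delta=(1-\gamma)/4$. Then $V=e^{(\gamma+2\delta)W}$ and $\rho=2\kappa/(2\kappa+\delta)$. In this section, $C\ge1$ denotes a constant which may change from line to line and depends only on $\gamma,\kappa,a,b,c_0,p,L$. Since $W\le2\log V$, Jensen's inequality gives
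\begin{equation}\label{jen}
\lambda(e^{-\kappa W})\ge\lambda(V)^{-2\kappa},\qquad\lambda\in\mathcal P_V.
\end{equation}

A \emph{jet} is a family $\mathbf A=\{A_\alpha\}$ of numbers, functions, measures or kernels. We identify it with the polynomial $\sum_\alpha A_\alpha t^\alpha/\alpha!$ modulo terms of degree above $p$, so that jets multiply by the Leibniz rule. A single function or measure is regarded as a jet with vanishing higher components. Let $\bR^{m:n}$ be the product of the jets $\{R^\alpha_{\theta,y_k}\}$ over $m<k\le n$. Recursion (\ref{rec}) is division of the jet $\{G^\alpha\}$ by its total mass. Scalar jets cancel in this operation, so
\begin{equation}\label{jetF}
F^{m:n}(\Lambda)=\Lambda\bR^{m:n}\big/\Lambda\bR^{m:n}1 .
\end{equation}
We write $\mathbf A\prec(c,s)$ if $|A_\alpha|\le cs^{|\alpha|}$ for all $\alpha$. Then
\begin{align}
\mathbf A\prec(c,s),\ \mathbf B\prec(c',s')\quad&\Longrightarrow\quad\mathbf{AB}\prec(cc',s+s'),\label{J1}\\
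A_0>0,\ \mathbf A\prec(cA_0,s)\quad&\Longrightarrow\quad1/\mathbf A\prec(Cc^p/A_0,s).\label{J2}
\end{align}
The first rule is the binomial theorem. The second follows from it and from $1/\mathbf A=A_0^{-1}\sum_{j=0}^p(1-\mathbf A/A_0)^j$.

For $n\ge m$ and $\lambda\in\mathcal P_V$, let $\sE_\lambda^{m:n}$ be expectation under the smoothing distribution, that is, the probability on paths $x_{m:n}$ proportional to $\lambda(dx_m)\prod_{k=m+1}^nr_k(x_{k-1},x_k)\mu(dx_k)$. The next lemma is an analogue of Ruelle's estimates for unbounded spin systems \cite{Ru}. Its proof uses Widman's hole-filling argument \cite{Wi}.

\begin{lemma}\label{l:mom}
Let $n\ge m$ and $\lambda\in\mathcal P_V$. Put $\bar\varphi_k=\rho^{k-m}\ell(\lambda)+\varphi_k^{m:n}$ and $C_1=3/(2(1-\rho))$. For all $t_m,\dots,t_n\in[0,\delta]$,
\[
\log\sE^{m:n}_\lambda\exp\Big(\sum_{k=m}^nt_kW(x_k)\Big)\le C_1\sum_{k=m}^nt_k\bar\varphi_k .
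\]
\end{lemma}

\begin{proof}
Multiplying $r_k$ and $g_k$ by a constant, we may assume $\mu(g_k)=1$. Put $\varphi_m=\ell(\lambda)$ and $\varphi_k=\varphi(y_k)$ for $m<k\le n$. For $k\notin[m,n]$, read $\varphi_k$ and $W(x_k)$ as $0$, and $g_k$ as $1$. Let $\sE_t$ be expectation under the smoothing distribution tilted by $\exp(\sum_k t_kW(x_k))$ and renormalized.

Take an interval $I=[i,j]\subset[m,n]$ and fix the coordinates outside $I$. The conditional law of $x_I$ is proportional to the measure $v(dx_I)$ formed by the factors which involve $x_I$. We bound two integrals against $v$.

First apply the upper bound in (\ref{mix}) to $\int\exp(\delta\sum_IW)\,dv$. A site $k>m$ of $I$ carries at most $e^{(\gamma+2\delta-1)W}g_k\le g_k$, whose integral is $1$. The site $m$, if it lies in $I$, contributes at most $\lambda(V)\le e^{\varphi_m}$. Hence
\[
\int e^{\delta\sum_IW(x_k)}dv\le g_{j+1}(x_{j+1})\exp\Big(\sum_{k=i}^{j+1}\varphi_k+\gamma W(x_{i-1})\Big).
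\]
For $I=[m,n]$, this shows that $\sE_t$ is well defined and that $w_k=\sE_tW(x_k)$ is finite. Next, the lower bound in (\ref{mix}), together with (\ref{tight}) and (\ref{jen}), gives
\[
\int dv\ge g_{j+1}(x_{j+1})\exp\Big(-2\kappa\sum_{k=i}^{j+1}\varphi_k-\kappa W(x_{i-1})-\kappa W(x_{j+1})\Big).
\]
Both inequalities hold for almost every value of the outer coordinates, and $g_{j+1}(x_{j+1})>0$ almost surely. Divide them, apply the conditional Jensen inequality, and take expectations. The result is
\[
\delta\sum_{k=i}^jw_k\le3\kappa\sum_{k=i}^{j+1}\varphi_k+2\kappa(w_{i-1}+w_{j+1}).
\]
By our conventions, this extends to every integer interval which meets $[m,n]$.

Fix $k\in[m,n]$ and put $A_h=\sum_{|j-k|\le h}w_j$, $B_h=\sum_{|j-k|\le h}\varphi_j$. Then $\delta A_h\le3\kappa B_{h+1}+2\kappa(A_{h+1}-A_h)$, that is, $A_h\le\rho(A_{h+1}+\frac32B_{h+1})$. Since $A_h$ is bounded in $h$, iteration yields
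\[
\sE_tW(x_k)=A_0\le\tfrac32\sum_{h\ge1}\rho^hB_h\le C_1\bar\varphi_k .
\]
This bound is uniform in $t$. The logarithm in the statement equals $\int_0^1\sum_kt_k\sE_{st}W(x_k)\,ds$, so the lemma follows.
\end{proof}

From now on, fix $n>m$ and write $S=S^{m:n}\ge1$ and $N=N_L^{m:n}$. Let $m\le m'\le n'\le n$, and use Lemma \ref{l:mom} on $[m',n']$ with the single non-zero weight $t_k=\delta/\bar\varphi_k$. It shows that $W(x_k)/\bar\varphi_k$ has a bounded exponential moment. Jensen's inequality and $\psi\ge\varphi^a$ give $\sum_k\bar\varphi_k^a\le C(\ell(\lambda)^a+S)$. By Minkowski's inequality, for each $s\ge0$,
\begin{equation}\label{T}
\sE^{m':n'}_\lambda T^s\le C_s\big(\ell(\lambda)^aS\big)^s,\qquad\text{where }\ T=S+2c_0\sum_{k=m'}^{n'}W^a(x_k).
\end{equation}
Assumption \ref{a2} and (\ref{J1}) give $|\partial^\alpha_\theta\prod_k r_k|\le T^{|\alpha|}\prod_k r_k$, and we have $w_b(x_k)\le T^b$. Hence, for $|f|\le w_b$,
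\begin{equation}\label{crude}
\lambda\bR^{m':n'}f\prec\big(C\ell(\lambda)^CS^b\,\lambda R^{m':n'}1,\ S\big),\qquad
\|F^{\alpha,m':n'}(\cE_\lambda)\|_b\le C\ell(\lambda)^CS^{|\alpha|+b}.
\end{equation}
The second bound follows from the first and (\ref{jetF}) -- (\ref{J2}). Here and below, estimates for $f=1$ are used with $b=0$.

The next proposition compares two independent copies of the smoothed path, as in \cite{KV} and \cite{DFMP}. The antisymmetrization is the Cauchy--Binet formula. Exterior products were used for filter stability in \cite{AZ}.

\begin{proposition}\label{p:det}
There exists $\tau\in(0,1)$, depending only on $\gamma,\kappa,L$, with the following property. Let $m'\in\{m,m+1\}$, $n'\in\{n-1,n\}$ and $m'\le n'$. For $\lambda,\lambda'\in\mathcal P_V$ and $|f|\le w_b$, put $\ell=\ell(\lambda)\ell(\lambda')$ and
\begin{gather*}
\mathbf D=(\lambda\bR^{m:n}f)(\lambda'\bR^{m':n'}1)-(\lambda\bR^{m:n'}1)(\lambda'\bR^{m':n}f),\\
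A=(\lambda R^{m:n}1)(\lambda'R^{m':n'}1),\qquad B=(\lambda R^{m:n'}1)(\lambda'R^{m':n}1).
\end{gather*}
Then $\mathbf D\prec\big(C\ell^C\tau^NS^b(A+B),\ S\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1: antisymmetrization.} For $m'<k\le n'$ and two paths $x,\tilde x$, define
\[
r_k^{=}=r_k(x_{k-1},x_k)r_k(\tilde x_{k-1},\tilde x_k),\qquad
r_k^{\times}=r_k(x_{k-1},\tilde x_k)r_k(\tilde x_{k-1},x_k),\qquad
r_k^\pm=\tfrac12(r_k^=\pm r_k^\times).
\]
Bold letters denote their jets of $\theta$-derivatives. With $\mathbf h=\bR^{n':n}f$,
\begin{equation}\label{Dint}
\mathbf D=\int(\lambda\bR^{m:m'})(dx_{m'})\,\lambda'(d\tilde x_{m'})\Big(\prod_{k=m'+1}^{n'}\mathbf r_k^=\,\mu(dx_k)\mu(d\tilde x_k)\Big)\big(\mathbf h(x_{n'})-\mathbf h(\tilde x_{n'})\big).
\end{equation}
The integrals converge absolutely, because each $(|R^\alpha_{\theta,y}|V)/V$ is bounded. Exchanging $x_k$ with $\tilde x_k$ interchanges $r_k^=$ and $r_k^\times$, and so does exchanging $x_{k-1}$ with $\tilde x_{k-1}$. Therefore an antisymmetric function of $(x_k,\tilde x_k)$ has the same integral against $\mathbf r^=_k$ as against $\mathbf r_k^-$, and this integral is antisymmetric in $(x_{k-1},\tilde x_{k-1})$. By backward induction, every $\mathbf r_k^=$ in (\ref{Dint}) can be replaced by $\mathbf r_k^-$.

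\emph{Step 2: derivatives.} Put $\omega_k=W(x_k)+W(\tilde x_k)$ and
\[
\eta_k=1-e^{-4\varphi(y_k)-2\kappa(\omega_{k-1}+\omega_k)}\ge\tfrac12,\qquad
\sigma_k=2\psi(y_k)+c_0\sum_{j=k-1}^k\big(W^a(x_j)+W^a(\tilde x_j)\big).
\]
By (\ref{mix}), $\min(r^=_k,r_k^\times)\ge(1-\eta_k)\max(r^=_k,r_k^\times)$ almost everywhere. Hence $|r_k^-|\le\eta_kr_k^+$. For $\beta\ne0$, Assumption \ref{a2} gives $|\partial^\beta_\theta r^-_k|\le\sigma_k^{|\beta|}r_k^+$. As $2\eta_k\ge1$, it follows that $\mathbf r_k^-\prec(\eta_kr_k^+,2\sigma_k)$. By (\ref{J1}),
\[
\prod_k\mathbf r_k^-\prec\Big(\prod_k\eta_kr_k^+,\ 2\sum_k\sigma_k\Big).
\]
Insert this in (\ref{Dint}), and bound component $\beta$ of the last factor by $|h_\beta(x_{n'})|+|h_\beta(\tilde x_{n'})|$. The function now multiplying $\prod_k r_k^+$ is invariant under each separate exchange $x_k\leftrightarrow\tilde x_k$. The induction of Step 1, applied to symmetric functions, therefore lets us replace every $r_k^+$ by $r_k^=$. Finally, write out $\lambda\bR^{m:m'}$ and $\mathbf h$ as integrals and apply Assumption \ref{a2} to them. We obtain
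\[
|D_\alpha|\le C\,(A\,\sE_1+B\,\sE_2)\Big[(T+\tilde T)^{|\alpha|+b}\prod_{k=m'+1}^{n'}\eta_k\Big],
\]
where $\sE_1=\sE_\lambda^{m:n}\otimes\sE_{\lambda'}^{m':n'}$, $\sE_2=\sE_\lambda^{m:n'}\otimes\sE_{\lambda'}^{m':n}$, and $T,\tilde T$ are the quantities in (\ref{T}) for the two paths. By the Cauchy--Schwarz inequality, (\ref{T}) and $\eta_k\le1$, it remains to prove
\begin{equation}\label{goal}
\sE_i\prod_k\eta_k\le C\ell^C\tau^{2N},\qquad i=1,2.
\end{equation}

\emph{Step 3: contraction.} Let $J$ be the set of $k\in(m',n']$ such that $\varphi_k^{m:n}\le L$ and $\rho^{k-m-1}\ell\le1$. Then
\begin{equation}\label{Jsize}
|J|\ge N-3-\log\ell/\log(1/\rho).
\end{equation}
For $k\in J$ and either path, the quantities of Lemma \ref{l:mom} satisfy $\bar\varphi_k\le L+1$ and $\bar\varphi_{k-1}\le(L+1)/\rho$. Apply that lemma to both paths with $t_j=\frac\delta2(1_J(j)+1_J(j+1))$. With $c_1=2C_1\delta(L+1)/\rho$, we get
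\[
\sE_i\exp\Big(\frac\delta2\sum_{k\in J}(\omega_{k-1}+\omega_k)\Big)\le e^{c_1|J|}.
\]
Let $M=4(c_1+1)/\delta$. By Markov's inequality, the probability that $\omega_{k-1}+\omega_k>M$ for at least half of the $k\in J$ is at most $e^{-|J|}$. Outside this event, $\prod_k\eta_k\le\tau^{2|J|}$, where $\tau=(1-e^{-4L-2\kappa M})^{1/4}$. Since $\tau^2\ge e^{-1}$, we have $\sE_i\prod_k\eta_k\le2\tau^{2|J|}$. Now (\ref{Jsize}) gives (\ref{goal}).
\end{proof}

To handle signed initial conditions, we compare the values of $Z=R^{m:n}1$ at different points.

\begin{lemma}\label{l:har}
For all $x\in\X$ and $\lambda\in\mathcal P_V$, we have $Z(x)\le\exp\big(C\varphi^{m:n}_{m+1}+\gamma W(x)\big)\lambda(V)^{2\kappa}\lambda(Z)$.
\end{lemma}

\begin{proof}
Let $\lambda^\circ$ be the probability proportional to $e^{-W}g_{m+1}\mu$. By (\ref{tight}), $\ell(\lambda^\circ)\le2\varphi(y_{m+1})$. Put $z=\mu(e^{-W}g_{m+1}R^{m+1:n}1)$. The upper bound in (\ref{mix}) gives $Z(x)\le z\,e^{\varphi(y_{m+1})+\gamma W(x)}$. The lower bound gives
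\[
Z(x)\ge z\,e^{-\varphi(y_{m+1})-\kappa W(x)}\,\sE_{\lambda^\circ}^{m+1:n}e^{-\kappa W(x_{m+1})}\ge z\exp\big(-C\varphi_{m+1}^{m:n}-\kappa W(x)\big).
\]
The last step uses Jensen's inequality and the bound $\sE_{\lambda^\circ}^{m+1:n}W(x_{m+1})\le2C_1\varphi^{m:n}_{m+1}$ from Lemma \ref{l:mom}. Integrate the lower bound against $\lambda$, use (\ref{jen}), and eliminate $z$.
\end{proof}

\begin{lemma}\label{l:signed}
Inequality (\ref{f3}) holds. Moreover, if $\Lambda$ is admissible, then
\begin{equation}\label{adm}
\|F^{m:n}(\Lambda)-F^{m:n}(\cE_{\lambda_0})\|_b\le K_\Lambda\tau^NS^{p+b},
\end{equation}
where $K_\Lambda\ge1$ does not depend on $\theta,\boldsymbol y,m,n$. In the strongly mixing case, $K_\Lambda$ can be taken proportional to $\|\Lambda\|_0^p$.
\end{lemma}

\begin{proof}
Let $C_2$ be at least as large as the exponents of $\ell$ in (\ref{crude}) and Proposition \ref{p:det}. For a positive measure $\xi\neq0$ with $\xi(V)<\infty$, put $[\xi]=\xi(Z)\,\ell(\xi/\xi(1))^{C_2}$. Put $[0]=0$, and $[\xi]=[\xi^+]+[\xi^-]$ for signed $\xi$. For $|f|\le w_b$, consider the bilinear expression
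\[
\mathbf D(\xi,\xi')=(\xi\bR^{m:n}f)(\xi'\bR^{m:n}1)-(\xi\bR^{m:n}1)(\xi'\bR^{m:n}f).
\]
By the Jordan decomposition, Proposition \ref{p:det} (with $m'=m$, $n'=n$) and (\ref{crude}),
\[
\mathbf D(\xi,\xi')\prec(C\tau^NS^b[\xi][\xi'],\,S),\qquad\xi\bR^{m:n}1\prec(C[\xi],\,S).
\]
The same formula defines $\mathbf D$ on jets of measures, and $\mathbf D(\Lambda',\Lambda')=0$. So (\ref{jetF}) yields
\[
F^{m:n}(\Lambda)f-F^{m:n}(\Lambda')f=\frac{\mathbf D(\Lambda-\Lambda',\Lambda')}{(\Lambda\bR^{m:n}1)(\Lambda'\bR^{m:n}1)}.
\]
Suppose that numbers $H_0,H\ge1$ and $H_1\ge0$ satisfy, for all $\beta$,
\[
[\lambda_\beta]\le H_0H^{|\beta|}\lambda_0(Z),\qquad[\lambda'_\beta]\le H_0H^{|\beta|}\lambda'_0(Z),\qquad[\lambda_\beta-\lambda_\beta']\le H_1H^{|\beta|}\lambda_0(Z).
\]
Then the Leibniz rule and (\ref{J2}) give
\begin{equation}\label{gen}
\|F^{m:n}(\Lambda)-F^{m:n}(\Lambda')\|_b\le C\tau^NH_1H_0^{2p+1}(S+H)^pS^b.
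\end{equation}

For a probability $\xi$ we have $\xi(e^{\gamma W})\ell(\xi)^{C_2}\le\xi(V)^{2\gamma/(1+\gamma)}\ell(\xi)^{C_2}\le C\xi(V)$. By Lemma \ref{l:har} and $\Upsilon\ge e$, every signed $\xi$ therefore satisfies
\[
[\xi]\le\Upsilon^C\|\xi\|_V\min\{\lambda_0(Z),\lambda_0'(Z)\}.
\]
So we may take $H_0=\Upsilon^{C+1}$, $H=\|\Lambda\|_V+\|\Lambda'\|_V$ and $H_1=\Upsilon^C\|\Lambda-\Lambda'\|_V$. Then (\ref{gen}) gives (\ref{f3}).

If $\Lambda'=\cE_{\lambda_0}$, we may take $H_1=H_0$ instead. When $\varphi$ is bounded, $\Upsilon$ is at most a constant times $\lambda_0(V)^2$. This gives (\ref{adm}) and the last claim. When $|\lambda_\beta|\le c(1+W^a)^{|\beta|}\lambda_0$, (\ref{T}) gives
\[
[\lambda_\beta]\le C_\Lambda|\lambda_\beta|(Z)\le cC_\Lambda\lambda_0(Z)\,\sE^{m:n}_{\lambda_0}T^{|\beta|}\le C'_\Lambda S^{|\beta|}\lambda_0(Z).
\]
In this case we use (\ref{gen}) with $H=S$ and $H_0=H_1=C'_\Lambda$.
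\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
(i) By (\ref{jetF}), $F^{m:n}(\cE_\lambda)f-F^{m':n}(\cE_{\lambda'})f$ is the jet $\mathbf D$ of Proposition \ref{p:det}, with $n'=n$, divided by $(\lambda\bR^{m:n}1)(\lambda'\bR^{m':n}1)$. Hence (\ref{f1}) follows from (\ref{J1}), (\ref{J2}) and (\ref{crude}). For (\ref{f2}), apply (\ref{f1}) to the terms of
\[
F^{m:n}(\cE_\lambda)=\cE_\lambda+\sum_{j=m}^{n-1}\big(F^{j:n}(\cE_\lambda)-F^{j+1:n}(\cE_\lambda)\big).
\]
By (\ref{crude}), $\|\lambda\|_b$ is absorbed in the term $j=n-1$. Lemma \ref{l:signed} gives (\ref{f3}).

(ii) For $B\ge1$ let $L(B)=B(1+\sqrt\rho)/(1-\sqrt\rho)$. Summing a geometric series shows that
\begin{equation}\label{wit}
\varphi_k^{0:n}>L(B)\quad\Longrightarrow\quad\rho^{|k-j|/2}\varphi(y_j)>B\ \text{ for some }j\in[1,n].
\end{equation}
A given $j$ serves in (\ref{wit}) for at most $v_B(y_j)$ values of $k$, where
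\[
v_B(y)=\big(1+4\log\varphi(y)/\log(1/\rho)\big)1_{\{\varphi(y)>B\}}.
\]
Since $E\log\varphi(Y_1)<\infty$, we can choose $B$ with $Ev_B(Y_1)<1/2$. Take $L=L(B)$. By the ergodic theorem, almost surely $N_L^{0:n}\ge n/2$ for all large $n$. By the Borel--Cantelli lemma, $\log\psi(Y_n)=o(n)$ almost surely. Hence $\log S^{0:n}=o(n)$ and $\sup_n\varphi_1^{0:n}<\infty$. Now (\ref{f3}) gives the claim with $c=\frac12\log(1/\tau)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s:perg}

From here on, $N_L^{m:n}$ and $S^{m:n}$ are evaluated at $\boldsymbol Y$. The constants $C$ and $\varrho\in(0,1)$ may change from line to line and may also depend on the constants in the assumptions on the data. They do not depend on $\theta$, $x$ or $n$.

\begin{lemma}\label{l:data}
Let Assumption \ref{a3} hold, and let (\ref{mom}) hold for some $\chi\ge1$ and $r>0$. There exists $L\ge1$ such that, for each $t\in(0,1)$ and $s\in[0,r)$, there are $C$ and $\varrho\in(0,1)$ with
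\[
E_x\big[\chi(X_n,Y_n)\,t^{N_L^{0:n}}(S^{0:n})^s\big]\le C\varrho^nU(x)\qquad\text{for all }x\in\X,\ n\ge1.
\]
If $\varphi$ is bounded, $s=r$ is allowed.
\end{lemma}

\begin{proof}
Write $\chi_n=\chi(X_n,Y_n)$. We have $P^kU\le C_UU$ for all $k$, where $C_U=K_0+\pi(U)$. Conditioning on the states and using (\ref{mom}) and H\"older's inequality, we get $E_x[\chi_n\psi^r(Y_k)]\le CU(x)$ for $1\le k\le n$. Hence $E_x[\chi_n(S^{0:n})^r]\le Cn^{r+1}U(x)$. This settles the case of bounded $\varphi$, in which $N_L^{0:n}=n$ for large $L$. In general, by H\"older's inequality for the measure $\chi_n\,dP_x$, it suffices to find $L$ such that
\begin{equation}\label{ld}
E_x[\chi_n1_{\mathcal B}]\le C\varrho^nU(x),\qquad\mathcal B=\{N_L^{0:n}<n/2\}.
\end{equation}
Let $P'_x$ be the law of the process in which the single observation $Y_n$ is drawn from the probability proportional to $\chi(X_n,y)Q(X_n,dy)$. By (\ref{mom}),
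\[
E_x[\chi_n1_{\mathcal B}]\le L_0E'_x[U^u(X_n)1_{\mathcal B}]\le CU^u(x)P'_x(\mathcal B)^{1-u}.
\]
So it is enough to show $P_x'(\mathcal B)\le C\varrho^nU(x)$. Since $\chi\ge1$, under $P_x'$ the conditional mean of $\varphi^r(Y_k)$ given the states is at most $L_0U(X_k)$ for every $k$.

Choose $h\ge1$ with $K_0\delta_0^h\le1/2$, and put $U_1=\sum_{j=0}^{h-1}P^jU$. Then $U\le U_1\le hC_UU$ and $PU_1\le U_1-U/2+\pi(U)$. Define
\[
\sigma=\rho^{r/2},\qquad M_k=\sum_{j=1}^k\sigma^{k-j}\varphi^r(Y_j),\qquad c=4L_0C_U,\qquad\Xi_k=M_k+cU_1(X_k).
\]
Let $\mathcal F_k$ be the natural filtration of $\{(X_k,Y_k)\}$. With $2\epsilon=\min\{1-\sigma,1/(4hC_U)\}$ and $c'=c\pi(U)$,
\[
E'_x[\Xi_{k+1}|\mathcal F_k]\le\sigma M_k+cU_1(X_k)-\tfrac c4U(X_k)+c'\le(1-2\epsilon)\Xi_k+c'.
\]
Put $B=16c'/\epsilon$. It follows that
\[
E'_x[\Xi_{k+1}+B|\mathcal F_k]\le(\Xi_k+B)\exp\big(\epsilon/16-\epsilon1_{\{\Xi_k>B\}}\big).
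\]
Thus $(\Xi_k+B)\exp(\epsilon\,\#\{j<k:\Xi_j>B\}-\epsilon k/16)$ is a supermartingale. For $\mathcal H=\{1\le k<2n:M_k>B\}$, this gives $E'_xe^{\epsilon|\mathcal H|}\le Ce^{\epsilon n/8}U(x)$.

Take $L=L(B^{1/r})$. Let $k\in[1,n]$ satisfy $\varphi_k^{0:n}>L$, and let $j$ be given by (\ref{wit}). Then $\sigma^{|k-j|}\varphi^r(Y_j)>B$, so $[j,j+|k-j|]$ lies in a maximal interval $I$ of $\mathcal H$. Hence $k\in I\cup(I-|I|)$. Consequently $n-N_L^{0:n}\le2|\mathcal H|$, and
\[
P'_x(\mathcal B)\le P'_x(|\mathcal H|>n/4)\le Ce^{-\epsilon n/8}U(x).
\]
This proves (\ref{ld}).
\end{proof}

The next lemma is a weighted form of the telescoping argument in \cite{TD}.

\begin{lemma}\label{l:tel}
Let Assumption \ref{a3} hold. For functions $\Delta_i$ on $(\X\times\Y)^i$, write $\Delta_{i,n}=\Delta_i(X_{n-i+1:n},Y_{n-i+1:n})$. Suppose that $E_x|\Delta_{i,i}|\le c\varrho^iU(x)$ for all $x$ and $i\ge1$. Then, for any $\varrho_1\in(\max\{\varrho,\delta_0\},1)$,
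\[
\Big|E_x\sum_{i=1}^n\Delta_{i,n}-\sum_{i=1}^\infty E_\pi\Delta_{i,i}\Big|\le Cc\varrho_1^nU(x).
\]
\end{lemma}

\begin{proof}
Put $f_i(x)=E_x\Delta_{i,i}$. By the Markov property, $E_x\Delta_{i,n}=P^{n-i}f_i(x)$. The left-hand side is therefore at most $cK_0U(x)\sum_{i\le n}\varrho^i\delta_0^{n-i}+c\pi(U)\sum_{i>n}\varrho^i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Take $L$ from Lemma \ref{l:data} and the corresponding $\tau$ from Theorem \ref{t2}. Choose $\epsilon\in(0,1]$ with $s=(p+b)(q+\epsilon)<r$. The two bounds of Assumption \ref{a4} together imply
\begin{equation}\label{hold}
|\Phi_\theta(x,y,\Lambda)-\Phi_\theta(x,y,\Lambda')|\le2\chi(x,y)\|\Lambda-\Lambda'\|_b^\epsilon(\|\Lambda\|_b+\|\Lambda'\|_b)^q .
\end{equation}
Fix $\lambda_*\in\mathcal P_V$ and put $\Phi^{j:n}=\Phi_\theta(X_n,Y_n,F^{j:n}(\cE_{\lambda_*}))$. Let $\Delta_{1,n}=\Phi^{n-1:n}$, and $\Delta_{i,n}=\Phi^{n-i:n}-\Phi^{n-i+1:n}$ for $i\ge2$. By Assumption \ref{a4}, (\ref{hold}), (\ref{f1}) and (\ref{crude}),
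\[
|\Delta_{i,i}|\le C\chi(X_i,Y_i)\tau^{\epsilon N_L^{0:i}}(S^{0:i})^s.
\]
Lemmas \ref{l:data} and \ref{l:tel} give $|E_x\Phi^{0:n}-\phi_\theta|\le C\varrho^nU(x)$, with $\phi_\theta=\sum_iE_\pi\Delta_{i,i}$. For admissible $\Lambda$, the same bounds and (\ref{adm}) give
\[
|\Phi_\theta(X_n,Y_n,F^{0:n}(\Lambda))-\Phi^{0:n}|\le C\big(K_\Lambda\ell(\lambda_0)^C\big)^{q+1}\chi(X_n,Y_n)\tau^{\epsilon N_L^{0:n}}(S^{0:n})^s.
\]
One more application of Lemma \ref{l:data} proves the estimate. In the strongly mixing case $\ell(\lambda_0)=1$, and the form of $L_\Lambda$ follows from Lemma \ref{l:signed}.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t4}, \ref{t5} and Proposition \ref{p:sharp}}\label{s:plik}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $v_\theta=\prod_{k=m+1}^nr_k(x_{k-1},x_k)$. Integrals below are taken against $\lambda\otimes\mu^{\otimes(n-m)}$. The function $T$ in (\ref{T}), with $m'=m$ and $n'=n$, does not depend on $\theta$, and $|\partial_\theta^\alpha v_\theta|\le T^{|\alpha|}v_\theta$. On a ball in $\Theta$ centered at $\theta_0$, Gronwall's inequality gives $v_\theta\le v_{\theta_0}\exp(T\|\theta-\theta_0\|_1)$. By dominated convergence, $\int_{\{T\le M\}}f(x_n)v_\theta$ can be differentiated $p$ times under the integral sign, for each $M$.

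The bound (\ref{T}) is uniform in $\theta$. By Markov's inequality, there is $M_0$ such that $\int v_\theta\le2\int_{\{T\le M_0\}}v_\theta$ for all $\theta$. Hence $\int v_\theta$ is locally bounded. Therefore
\[
\int_{\{T>M\}}|f(x_n)\partial^\alpha_\theta v_\theta|\le M^{-1}\,\sE^{m:n}_\lambda[T^{p+b+1}]\int v_\theta
\]
tends to zero locally uniformly as $M\to\infty$. It follows that $\lambda R^{m:n}f$ is $p$-times differentiable and that its derivatives form the jet $\lambda\bR^{m:n}f$. These derivatives are continuous if those of $r_\theta$ are. The theorem now follows from (\ref{jetF}).
\end{proof}

For $n>m$, define the log-likelihood increment $\Psi^{m:n}(\lambda)=\log(\lambda R^{m:n}1/\lambda R^{m:n-1}1)$.

\begin{lemma}\label{l:inc}
Let $\lambda,\lambda'\in\mathcal P_V$, $m'\in\{m,m+1\}$ and $m'<n$. With $\ell$, $N$, $S$ as in Proposition \ref{p:det},
\begin{gather}
|\Psi^{m:n}(\lambda)-\log\mu(g_n)|\le C\ell(\lambda)S,\label{i1}\\
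\big|\partial^\alpha_\theta\big(\Psi^{m:n}(\lambda)-\Psi^{m':n}(\lambda')\big)\big|\le C\ell^C\tau^NS^{\max\{1,|\alpha|\}}.\label{i2}
\end{gather}
\end{lemma}

\begin{proof}
Let $h=R^{n-1:n}1$. Assumption \ref{a1} gives $|\log h(x)-\log\mu(g_n)|\le2\varphi(y_n)+\kappa W(x)$. We have
\[
e^{\Psi^{m:n}(\lambda)}=\sE_\lambda^{m:n-1}h(x_{n-1}),\qquad e^{-\Psi^{m:n}(\lambda)}=\sE_\lambda^{m:n}[1/h(x_{n-1})].
\]
By Jensen's inequality, $\Psi^{m:n}(\lambda)$ lies between $\sE_\lambda^{m:n-1}\log h(x_{n-1})$ and $\sE_\lambda^{m:n}\log h(x_{n-1})$. Lemma \ref{l:mom} now gives (\ref{i1}).

Take $f=1$ and $n'=n-1$ in Proposition \ref{p:det}. The difference in (\ref{i2}) is $\log(A/B)$, and
\[
|\partial^\beta_\theta(A-B)|\le\Gamma S^{|\beta|}(A+B),\qquad\Gamma=C\ell^C\tau^N.
\]
If $\Gamma\le1/2$, this gives $|\log(A/B)|\le4\Gamma$. If $\Gamma>1/2$, then (\ref{i1}) gives $|\log(A/B)|\le C\ell S\le2C\ell S\Gamma$. This proves (\ref{i2}) for $\alpha=0$.

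Now let $\alpha\neq0$. By (\ref{crude}), the jets of $A$ and $B$ satisfy $\mathbf A\prec(C\ell^CA,S)$ and $\mathbf B\prec(C\ell^CB,S)$. These bounds are symmetric in $A$ and $B$, so we may assume $A\ge B$ at the point $\theta$ considered. Then $A+B\le2A$ there. Pick $i$ with $\alpha_i\ge1$ and apply the remaining $|\alpha|-1$ derivatives to the identity
\[
\partial_{\theta_i}\log\frac AB=\frac{\partial_{\theta_i}(A-B)}A-\frac{A-B}A\cdot\frac{\partial_{\theta_i}B}B .
\]
The Leibniz rule and (\ref{J2}) bound the result by $C\ell^C\Gamma S^{|\alpha|}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
Fix $\lambda$, on which constants may now depend. Put $\Delta_{1,n}=\Psi^{n-1:n}(\lambda)$, and $\Delta_{i,n}=\Psi^{n-i:n}(\lambda)-\Psi^{n-i+1:n}(\lambda)$ for $i\ge2$. Then
\[
\hat l_n(\theta,\lambda)=\sum_{k=1}^n\Psi^{0:k}(\lambda),\qquad\Psi^{0:n}(\lambda)=\sum_{i=1}^n\Delta_{i,n}.
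\]
By (\ref{i2}) for $i\ge2$, and by (\ref{crude}) and (\ref{i1}) for $i=1$,
\begin{equation}\label{Del}
|\partial^\alpha_\theta\Delta_{i,i}|\le C\tau^{N_L^{0:i}}(S^{0:i})^{\max\{1,|\alpha|\}}.
\end{equation}
The only exception is $i=1$, $\alpha=0$, where $|\log\mu(g_{\theta,Y_1})|$ must be added to the right-hand side.

In case (a), apply Lemma \ref{l:data} with $\chi=1$, $u=0$, $s=p$, and then Lemma \ref{l:tel}. In case (b), choose $L$ so that $N_L^{0:i}=i$. The mean of the right-hand side of (\ref{Del}) is then at most $C\tau^ii^p$, and the law of $\Delta_{i,n}$ does not depend on $n$. In both cases $E\,\partial^\alpha_\theta\Psi^{0:n}(\lambda)$ converges geometrically fast, uniformly in $\theta$ if $\alpha\ne0$.

For $\alpha\neq0$, the bound (\ref{Del}) is integrable and free of $\theta$, so differentiation commutes with expectation. Taking Ces\`aro means, we see that $l_n$ converges pointwise and that its derivatives of orders $1$ to $p$ converge uniformly at rate $1/n$. Hence the limit is $p$-times differentiable, and its derivatives are these limits. Finally, (\ref{i2}) with $m'=m=0$ gives $E|\Psi^{0:n}(\lambda)-\Psi^{0:n}(\lambda')|\to0$, so the limit does not depend on $\lambda$.
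\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t5}]
We approximate the score by a stationary sum, as in \cite{BRR} and \cite{DMR}. Extend the data to a stationary process indexed by $\mathbb Z$. It is ergodic by Assumption \ref{a3}. With $\Delta_{i,n}$ as in the previous proof, put $\xi_n(\theta)=\sum_{i\ge1}\nabla\Delta_{i,n}$. Fix $s\in(2,r)$. By (\ref{Del}) and Lemma \ref{l:data},
\begin{equation}\label{Ls}
\big\|\sup_\theta|\nabla\Delta_{i,n}|\big\|_{L^s}+E\sup_\theta|\nabla^2\Delta_{i,n}|\le C\varrho^i.
\end{equation}
So $\xi_n$ is stationary, ergodic and continuously differentiable, with $E\xi_n=\nabla l$ and $E\nabla\xi_n=\nabla^2l$. Since $\sum_k\sum_{i>k}\varrho^i<\infty$, the difference $\nabla\hat l_n-\sum_{k=1}^n\xi_k$ is bounded, uniformly in $n$ and $\theta$, by a variable in $L^s$. Its gradient is likewise bounded by an integrable variable.

Choose a closed ball around $\theta_*$ on which the continuous matrix $\nabla^2l$ is negative definite. By the ergodic theorem in the separable Banach space of continuous functions on this ball, $n^{-1}\nabla\hat l_n\to\nabla l$ and $n^{-1}\nabla^2\hat l_n\to\nabla^2l$ uniformly, almost surely. For large $n$, the functions $n^{-1}\hat l_n$ are therefore uniformly strongly concave on the ball, and their gradients at $\theta_*$ tend to zero. This gives the uniqueness and the convergence of $\hat\theta_n$.

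We use Gordin's theorem \cite{Go} in the following form. If a centered stationary ergodic sequence $\xi_n$ in $L^2$ is adapted to a stationary filtration and $\sum_{n\ge1}\|E[\xi_n|\mathcal F_0]\|_{L^2}<\infty$, then $n^{-1/2}\sum_{k=1}^n\xi_k$ converges in law to a centered Gaussian vector, and the covariances converge. Take $\xi_n=\xi_n(\theta_*)$ and $\mathcal F_0=\sigma(X_k,Y_k:k\le0)$. Apply Lemma \ref{l:tel} to the terms $i\le n$ and (\ref{Ls}) to the others. Since $E\xi_n=0$, we get $E|E[\xi_n|\mathcal F_0]|\le C\varrho^n$. These conditional means are bounded in $L^s$, so by interpolation they decay geometrically in $L^2$. Hence $n^{-1/2}\nabla\hat l_n(\theta_*,\lambda)\Rightarrow\mathcal N(0,\mathcal J)$. For large $n$,
\[
0=\nabla\hat l_n(\theta_*,\lambda)+\Big(\int_0^1\nabla^2\hat l_n(\theta_*+t(\hat\theta_n-\theta_*),\lambda)\,dt\Big)(\hat\theta_n-\theta_*),
\]
and Slutsky's lemma completes the proof.
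\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:sharp}]
Let $\X$ be a single point, $\Theta=(0,1)$, $\Y=\{1,2,\dots\}\times\{0,1\}$ and $\nu(\{(j,i)\})=2^{-j}$. Put
\[
q_\theta(j,1)=\exp(\cos(2^j\theta)-2),\qquad q_\theta(j,0)=1-q_\theta(j,1).
\]
These values lie in $[e^{-3},1]$. The model is strongly mixing, with $g_{\theta,y}=q_\theta(y)$ and $\psi(j,i)=C2^j$. Let $Y_n$ equal $(j,1)$ with probability $c2^{-jp}$, where $c=2^p-1$. Then $E\psi^s(Y_1)<\infty$ for $s<p$, and
\[
l(\theta)=c\sum_{j\ge1}2^{-jp}\cos(2^j\theta)-2.
\]
Its derivative of order $p-1$ is a non-zero multiple of $\sum_j2^{-j}\cos(2^j\theta)$ or of $\sum_j2^{-j}\sin(2^j\theta)$, up to an additive constant. Hardy \cite{Ha} proved that neither series has a finite derivative at any point.
\end{proof}

\section{Proof of Corollaries \ref{c1} and \ref{c2}}\label{s:pex}

In this section, $C$ may depend on the model and on the number $\eta$ chosen below.

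\begin{proof}[\bf Proof of Corollary \ref{c1}]
(i) A finite Gaussian mixture density $f$ satisfies
\[
C^{-1}e^{-C|z|^2}\le f(z)\le Ce^{-|z|^2/C},\qquad|\partial^\beta f(z)|\le C(1+|z|)^{|\beta|}f(z).
\]
We have $p_\theta(x'|x)=f(z)/|\det B_\theta(x)|$, where $f$ is the density of $\xi_n$ and $z=B^{-1}_\theta(x)(x'-A_\theta(x))$. The vector $z$ and its $\theta$-derivatives are $O(1+|x|+|x'|)$. By the chain rule,
\begin{equation}\label{pb}
e^{-C(1+|x|^2+|x'|^2)}\le p_\theta(x'|x)\le C,\qquad|\partial^\alpha_\theta p_\theta(x'|x)|\le\big(C(1+|x|^2+|x'|^2)\big)^{|\alpha|}p_\theta(x'|x).
\end{equation}
The same bounds hold for $q_\theta(y|x)$, with $y$ in place of $x'$.

In case (a), fix $\gamma\in(\gamma_0,1)$. Then $|x'|^2\le\gamma^2|x|^2+C(1+|z|^2)$. For all small $\eta>0$, it follows that $p_\theta(x'|x)\le C\exp(\eta\gamma^2|x|^2-\eta|x'|^2)$. Take
\[
W(x)=\eta\gamma|x|^2,\qquad g_{\theta,y}(x)=q_\theta(y|x)e^{-\eta(1-\gamma)|x|^2}.
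\]
In case (b), $|x|^2\le C(1+|y|^2+|y-C_\theta(x)|^2)$. For all small $\eta>0$, it follows that $q_\theta(y|x)\le C\exp(C|y|^2-2\eta|x|^2)$. Take
\[
\gamma=0,\qquad W(x)=\eta|x|^2,\qquad g_{\theta,y}(x)=q_\theta(y|x)e^{\eta|x|^2}.
\]
In both cases (\ref{mix}) holds once $\kappa$ and $\varphi$ exceed a large constant, and $\mu(g_{\theta,y})\le e^{C(1+|y|^2)}$. Integrating over the unit ball gives $\mu(e^{-2\kappa W}g_{\theta,y})\ge e^{-C(1+|y|^2)}$. This proves (\ref{tight}) with $\varphi(y)=C(1+|y|^2)$, and the bound on $\log\mu(g_{\theta,y})$. Assumption \ref{a2} follows from (\ref{pb}) and the Leibniz rule.

(ii) The true transition density is bounded below on compact sets. Hence the true chain is irreducible and aperiodic, and compact sets are small. For each integer $k\ge1$, the function $U(x)=1+|x|^{2k}$ satisfies $PU\le\gamma_1U+C_k$ for some $\gamma_1<1$. Such a drift condition implies $U$-uniform ergodicity \cite[Theorem 16.0.1]{MT}, which is Assumption \ref{a3}. Finally, $\int|y|^sQ(x,dy)\le C_s(1+|x|^s)$ for all $s>0$. The moment conditions therefore hold, with $u=1/2$ in (\ref{mom}), when $k$ is large enough.
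\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c2}]
The state equation falls under case (a) above. Define $W$ and $g_{\theta,y}$ as there, so that (\ref{mix}) holds. Now $q(y|x)=(2\pi)^{-1/2}\exp(-x/2-y^2e^{-x}/2)\le e^{-x/2}$, which gives $\mu(g_{\theta,y})\le C$. Put $v=\log(1+y^2)$. On $[v,v+1]$ we have $y^2e^{-x}\le1$, and integrating over this interval gives $\mu(e^{-2\kappa W}g_{\theta,y})\ge e^{-C(1+v^2)}$. Thus we may take $\varphi(y)=C(1+v^2)$, and this also bounds $|\log\mu(g_{\theta,y})|$. As $q$ does not depend on $\theta$, (\ref{pb}) gives Assumption \ref{a2} with $\psi$ a multiple of $\varphi$.

For data from (\ref{sv}), we have $\log(1+Y_n^2)\le|X_n|+\log(1+\zeta_n^2)$, and $\int|y|^sQ(x,dy)=C_se^{sx/2}$ for $s>0$. The Gaussian autoregression satisfies the drift condition above with $U(x)=e^{k|x|}$ for every $k$. For large $k$, this choice gives Assumptions \ref{a3}, \ref{a5} and \ref{a6}(a). Since $p$ is arbitrary, Theorem \ref{t4} shows that $l$ is infinitely differentiable.
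\end{proof}

\end{document}
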